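\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\RR{\mathbb R}
\def\Sp{\mathbb S}
\def\e{\mathsf e}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\proj{\operatorname{proj}}
\def\dist{\operatorname{dist}}

\begin{document}

\title[One orthonormal basis for all Sobolev spaces on a simplex]
{One orthonormal polynomial basis for all Sobolev spaces on a simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d\ge1$ and $\eps>0$ we construct an orthonormal basis of $L^2$ on the $d$-dimensional simplex, consisting of polynomials of degree at most $1+\eps$ times the least possible, whose Fourier partial sums are near-best approximations in every Sobolev norm $W_p^r$, $r=0,1,2,\ldots$, $1\le p\le\infty$. The basis depends on neither $r$ nor $p$. It is a Schauder basis of all the spaces $W_p^r$ and $C^r$, and it is orthogonal with respect to an equivalent inner product on each $W_2^r$. The proof rests on an orthogonal splitting of $L^2$ into product spaces, one for each face, that respects both derivatives and polynomial degree.
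\end{abstract}

\maketitle

\section{Introduction}

We construct a single orthogonal polynomial expansion on the simplex that approximates a function and all its derivatives, in every $L^p$ norm, essentially as well as polynomials can.

\subsection{Background}
On an interval, the Legendre partial sums are optimal in $L^2$ but not in $W_2^1$ \cite{CQ}. One remedy is to change the inner product. For a suitable inner product involving derivatives of order $r$, the $n$-th partial sum $p_n$ satisfies
\begin{equation}\label{eq:1d}
 \|f^{(k)}-p_n^{(k)}\|_2\le C n^{k-r}E_{n-r}(f^{(r)})_2,\qquad 0\le k\le r,
\end{equation}
where $E_n$ is the error of best polynomial approximation; see \cite[Section 3]{X}. Li and Xu \cite{LX} carried this idea to the unit ball. Xu \cite{X} carried it to the triangle for $r=1,2$ by means of Jacobi polynomials with negative parameters, and left higher orders open. In this approach the expansion changes with $r$, and the estimates are confined to $p=2$.

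For $p=\infty$ some freedom in the degree is unavoidable, because projections onto the polynomials of degree $n$ are not uniformly bounded on $C[-1,1]$. Privalov \cite{P} showed that polynomial bases of $C[-1,1]$ exist with degrees $(1+\eps)k$ and that this growth is the slowest possible. Orthonormal bases of this kind were found in \cite{LS} for the circle, in \cite{KPS,Sk,PSc} for the Chebyshev, Legendre and Jacobi weights, and in \cite{PSp} for the square. These results concern the function and not its derivatives. Bases for $W_p^r$ and $C^r$ on compact manifolds were constructed by Ciesielski and Figiel \cite{CF}, but they consist of splines and serve a bounded range of $r$. On the simplex there are well-localized polynomial frames \cite{IPX}, which are redundant. I know of no earlier polynomial basis of almost minimal degree for $C^1$ on a triangle.

\subsection{Main results}
Let
$$\triangle=\triangle^d=\{(x_0,\ldots,x_d): x_i\ge0,\ x_0+\cdots+x_d=1\},$$
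with $x_1,\ldots,x_d$ as coordinates and with Lebesgue measure. Let $\Pi_t$ be the space of polynomials of degree at most $t$. The usual unweighted norm of $W_p^r(\triangle)$ is denoted by $\|\cdot\|_{r,p}$. For $p=\infty$ we read $W_\infty^r$ as $C^r$. Put
$$
 E_n(f)_{r,p}=\inf_{P\in\Pi_n}\|f-P\|_{r,p},\qquad D(k)=\min\{n:\dim\Pi_n\ge k\}.
$$
Thus $D(k)$ is the degree of the $k$-th classical orthogonal polynomial.

\begin{thm}\label{thm:main}
Let $d\ge1$ and $0<\eps<1$. There is an orthonormal basis $\psi_1,\psi_2,\ldots$ of $L^2(\triangle)$ with the following properties.
\begin{enumerate}
\item $\psi_k$ is a polynomial of degree at most $(1+\eps)D(k)$, and it is orthogonal to all polynomials of degree less than $(1-\eps)D(k)$.
\item Let $S_Nf=\sum_{k\le N}\la f,\psi_k\ra\psi_k$. For all integers $r\ge0$ and all $1\le p\le\infty$,
$$
 \|f-S_Nf\|_{r,p}\le C\,E_n(f)_{r,p},\qquad f\in W_p^r,\quad 0\le n<(1-\eps)D(N),
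$$
where $C$ depends only on $d,\eps,r,p$.
\end{enumerate}
In particular, $\{\psi_k\}$ is a Schauder basis of every $W_p^r(\triangle)$ and every $C^r(\triangle)$.
\end{thm}

The same polynomials are Sobolev orthogonal of every order.

\begin{thm}\label{thm:orth}
The basis of Theorem \ref{thm:main} can be chosen so that, for every $r\ge0$,
$$
 \la f,g\ra_r:=\sum_{k\ge1}\|\psi_k\|_{r,2}^2\,\la f,\psi_k\ra\la g,\psi_k\ra
$$
is an inner product on $W_2^r$ whose norm is equivalent to $\|\cdot\|_{r,2}$. The $\psi_k$ are orthogonal, and $S_N$ is an orthogonal projection, with respect to each of these inner products.
\end{thm}

We obtain an analogue of \eqref{eq:1d} in every order and dimension.

\begin{cor}\label{cor}
Let $0\le r_0\le r\le n<(1-\eps)D(N)$, $n\ge1$, and $f\in W_p^r$. For $1\le p\le\infty$,
$$\|f-S_Nf\|_{r_0,p}\le Cn^{r_0-r}E_n(f)_{r,p}.$$
For $1<p<\infty$,
$$\|f-S_Nf\|_{r_0,p}\le Cn^{r_0-r}\sum_{|\alpha|=r}E_{n-r}(\partial^\alpha f)_{0,p}.$$
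\end{cor}

One cannot take $\eps=0$, even without orthogonality. A basis of $C(\triangle)$ with degrees $D(k)$ would give uniformly bounded projections onto $\Pi_n$. Applying them to functions of $x_1$ and restricting to the edge $x_0+x_1=1$ would give such projections on $C[0,1]$, which do not exist \cite[Chapter 9]{DL}. Compared with \cite{X}, we give up exact degrees and closed formulas for the polynomials and the inner products.

\subsection{Main steps in the proof}
Near a facet, polynomials of degree $n$ resolve distances $n^{-1}$ along the facet and $n^{-2}$ across it. A projection whose kernel is merely localized at these scales may turn a tangential oscillation into a normal one. The bound obtained from localization alone therefore loses a factor $n$ for each derivative when $d\ge2$. Tensor products do not have this defect, but the simplex is not a product.

We view $\triangle$ as an orthant of a sphere and flatten the sphere along the coordinate hyperplanes. This changes lengths by factors close to $1$ and makes a neighborhood of each face an exact product. The folding operators of Coifman and Meyer \cite{CMe} then split $L^2(\triangle)$ orthogonally into spaces on products of intervals and a sphere. On each product we take a tensor product basis, ordered so that it exhausts frequency balls through boundedly many boxes. The resulting functions are so close to polynomials of the right degree that they can be corrected without loss.

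Decomposing Sobolev spaces into product pieces is the method of \cite{CF}, and smooth orthogonal projections on the sphere appear in \cite{BD}. Our ordering extends the one in \cite{GG}. The bases on the factors are built from Fekete points. The use of these points with a slightly larger or smaller degree is taken from \cite{MO}, and the orthonormalization follows \cite{J,AH}.

\subsection{Organization of the paper}
Section \ref{s2} provides auxiliary localized bases, with no claim about derivatives. Section \ref{s3} proves Sobolev estimates for them on an interval and on a sphere. Section \ref{s4} contains the splitting of $L^2(\triangle)$. The basis is constructed, and the main results are proved, in Section \ref{s5}.

The positive constants $c,C$ may change at each occurrence and may depend on the fixed parameters. We write $A\sim B$ if $cA\le B\le CA$, and $O(\lambda^{-\infty})$ for a quantity that is $O(\lambda^{-M})$ for every $M$.

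\section{Localized orthonormal bases on the simplex}\label{s2}

Let $m\ge1$. In this section $\Pi_n$ and $D(k)=D_m(k)$ refer to $\triangle^m$. Call a function on the sphere $\Sp^m$ \emph{even} if it is even in each coordinate. The substitution $x_i=\zeta_i^2$ identifies $\Pi_n$ with the even spherical polynomials of degree at most $2n$. Let $\rho(x,y)=|\sqrt x-\sqrt y|$, with square roots taken coordinatewise. Bernstein's inequality on great circles gives
\begin{equation}\label{eq:bern}
 |f(x)-f(y)|\le\pi n\rho(x,y)\|f\|_\infty,\qquad f\in\Pi_n.
\end{equation}

Let $d\mu=\prod x_i^{\kappa_i}dx$ with $\kappa_i\ge-1/2$. This measure is doubling for $\rho$. Put
$$\mu_n(x)=\mu(B(x,1/n)),\qquad \e_n(x,y)=\exp\big(-c\sqrt{n\rho(x,y)}\big),$$
where $c$ may decrease from one occurrence of $\e_n$ to the next. By doubling, for every $c/n$-separated set $X$,
\begin{equation}\label{eq:doub}
\begin{gathered}
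 \mu_n(x)\le C(1+n\rho(x,y))^C\mu_n(y),\\
 \int\e_n(x,y)\,d\mu(y)\le C\mu_n(x),\qquad \sum_{\xi\in X}\e_n(x,\xi)\le C.
\end{gathered}
\end{equation}
We use freely that $\e_n$ absorbs powers of $1+n\rho$, and that $\sqrt\rho$ satisfies the triangle inequality.

\begin{prop}\label{prop:loc}
Let $0<\eta\le1/2$. There are an orthonormal basis $\{\phi_k\}_{k\ge1}$ of $L^2(\mu)$ and points $\xi_k\in\triangle^m$ such that, with $n=D(k)+1$,
\begin{enumerate}
\item[(a)] $\phi_k\in\Pi_{(1+\eta)D(k)}$, and $\phi_k$ is orthogonal to all polynomials of degree less than $(1-\eta)D(k)$;
\item[(b)] $\xi_1,\ldots,\xi_k$ are $c/n$-separated, and $|\phi_k(x)|\le C\mu_n(\xi_k)^{-1/2}\e_n(x,\xi_k)$;
\item[(c)] $\big|\sum_{i\le k}\phi_i(x)\phi_i(y)\big|\le C\mu_n(x)^{-1}\e_n(x,y)$.
\end{enumerate}
\end{prop}

The proof occupies the rest of the section.

\subsection{Nested interpolation nodes}
Fix an integer $q\ge5/\eta$ and define
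$$n_0=0,\qquad l_j=\lfloor n_j/q\rfloor,\qquad n_{j+1}=n_j+3l_j+1,\qquad \nu_j=n_j+1.$$
Then $l_j+1\ge\nu_j/q$ and $l_{j+1}\le2l_j+1$. Hence
\begin{equation}\label{eq:levels}
 (1+1/q)\nu_j\le\nu_{j+1}\le2\nu_j,\qquad n_j+l_j\le n_{j+1}-l_{j+1}.
\end{equation}

\begin{lem}\label{lem:Q}
There is a polynomial $Q_j(x,y)$, of degree at most $l_j$ in $x$ and in $y$, with $Q_j(x,x)=1$ and $|Q_j(x,y)|\le C\e_{\nu_j}(x,y)$.
\end{lem}

\begin{proof}
For each $k\ge0$ there is a polynomial $\theta$ of degree at most $k$ with $\theta(1)=1$ and $|\theta(\cos t)|\le C\exp(-c\sqrt{(k+1)t})$ for $0\le t\le\pi$ (see \cite{IT}, or \cite[Theorem 2.2]{DP} in dimension one). Take $k=\lfloor2^{-m}l_j\rfloor$ and
$$
 Q_j(x,y)=1-\prod_{\sigma\in\{\pm1\}^{m+1}}\Big(1-\theta\Big(\sum_i\sigma_i\sqrt{x_iy_i}\Big)\Big).
$$
This is even in each $\sqrt{x_iy_i}$, so it is a polynomial of degree at most $2^mk$ in the products $x_iy_i$. One factor vanishes when $x=y$. Every argument of $\theta$ is at most $1-\rho(x,y)^2/2$, which gives the bound.
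\end{proof}

Say that $X$ is \emph{$A$-good at level $j$} if it is unisolvent for $\Pi_{n_j}$ and its Lagrange polynomials satisfy $\|\ell_\xi\|_\infty\le A$. By \eqref{eq:bern}, such a set is $1/(\pi A\nu_j)$-separated. Put
$$\Lambda_{j,\xi}(x)=Q_j(x,\xi)\ell_\xi(x).$$
Then $\Lambda_{j,\xi}\in\Pi_{n_j+l_j}$, $\Lambda_{j,\xi}(\xi')=\delta_{\xi\xi'}$ on $X$, and $|\Lambda_{j,\xi}|\le CA\,\e_{\nu_j}(\cdot,\xi)$. Interpolating $y\mapsto f(y)Q_j(x,y)$ on $X$ and setting $y=x$ gives
\begin{equation}\label{eq:repr}
 f=\sum_{\xi\in X}f(\xi)\Lambda_{j,\xi},\qquad f\in\Pi_{n_j-l_j}.
\end{equation}
Consequently $\|f\|_\infty\le C_A\max_X|f|$ for these $f$. Taking $f=1$ in \eqref{eq:repr} shows that every point is within $C_A/\nu_j$ of $X$. By \eqref{eq:bern} there is therefore $c_A>0$ such that
\begin{equation}\label{eq:two}
 \|f\|_\infty\le2\max_X|f|\qquad\text{if }\deg f\le c_A\nu_j.
\end{equation}

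\begin{lem}\label{lem:nested}
There are a constant $A$ and sets $X_0\subset X_1\subset\cdots$ such that $X_j$ is $A$-good at level $j$.
\end{lem}

\begin{proof}
By \eqref{eq:levels}, choose $L$ with $n_j\le c_2\nu_{j+L}$ for all $j$, where $c_2$ is the constant in \eqref{eq:two} for $A=2$. Fix a large $i_0$. Let $X_{i_0L}$ maximize the absolute value of the Vandermonde determinant of $\Pi_{n_{i_0L}}$. By Cramer's rule it is $1$-good.

Suppose that $X_{iL}$ is $2$-good. Let $X_{(i-1)L}$ maximize the determinant of level $(i-1)L$ among the subsets of $X_{iL}$. Its Lagrange polynomials are bounded by $1$ on $X_{iL}$, so it is $2$-good by \eqref{eq:two}. This defines $X_{iL}$ for $0\le i\le i_0$.

We fill in the other levels upwards. Let $Z=X_{iL}$ and $(i-1)L\le j\le iL-2$, and suppose that $X_j\subset Z$ is $A_j$-good. On $\Pi_{n_{j+1}}$, the evaluations at $X_j$ are linearly independent, and those at $Z$ span the dual space. Hence we may choose a unisolvent $X_{j+1}$, with $X_j\subset X_{j+1}\subset Z$, that maximizes the determinant of level $j+1$ under these inclusions.

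For a new node $\zeta\in X_{j+1}\setminus X_j$ we have $|\ell_\zeta|\le1$ on $Z$. So $\|\ell_\zeta\|_\infty\le C$ by \eqref{eq:repr} for $Z$. For an old node $\xi\in X_j$, the Lagrange polynomial of level $j+1$ is
$$\Lambda_{j,\xi}-\sum_{\zeta\in X_{j+1}\setminus X_j}\Lambda_{j,\xi}(\zeta)\ell_\zeta.$$
Its norm is at most $CA_j$, because $Z$ is $c2^{-L}/\nu_j$-separated. There are fewer than $L$ such steps in each block, so all the sets are $A$-good with $A$ independent of $i_0$.

Finally let $i_0\to\infty$. Number the nodes level by level, and pass to a diagonal subsequence along which every node and every Lagrange polynomial converges. The limit sets have the required properties.
\end{proof}

\subsection{Orthonormalization}
Call a family $\{g_\xi\}$ \emph{localized at scale $n$} if it is indexed by a $c/n$-separated set and $|g_\xi|\le C\mu_n(\xi)^{-1/2}\e_n(\cdot,\xi)$. By \eqref{eq:doub}, its Gram matrix $G$ satisfies $|G_{\xi\xi'}|\le C\e_n(\xi,\xi')$. Hence $G\le CI$.

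\begin{lem}\label{lem:gram}
If also $G\ge cI$, then the span of the $g_\xi$ has an orthonormal basis, with the same index set, that is localized at scale $n$.
\end{lem}

\begin{proof}
Choose $C$ so that $B=I-G/C$ has norm at most a constant $\theta<1$. By \eqref{eq:doub} and the triangle inequality for $\sqrt\rho$, we have $|(B^t)_{\xi\xi'}|\le C_1^t\e_n(\xi,\xi')$, with one exponent $c$ for all $t\ge0$. We also have $|(B^t)_{\xi\xi'}|\le\theta^t$. A suitable geometric mean of the two bounds is $\theta_1^t\e_n(\xi,\xi')$ with $\theta_1<1$. The binomial series now gives $|(G^{-1/2})_{\xi\xi'}|\le C\e_n(\xi,\xi')$. Take the functions $\sum_{\xi'}(G^{-1/2})_{\xi\xi'}g_{\xi'}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:loc}]
We first show that
\begin{equation}\label{eq:MZ}
 \sum_{\xi\in X_j}\mu_{\nu_j}(\xi)|f(\xi)|^2\le C\|f\|_{L^2(\mu)}^2,\qquad f\in\Pi_{n_{j+2}}.
\end{equation}
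Let $g=fQ_j(\xi,\cdot)$. By \eqref{eq:bern}, $|g|\ge\|g\|_\infty/2$ on some ball of radius $c/\nu_j$. Hence
$$|f(\xi)|^2\le\|g\|_\infty^2\le C\int|f(y)|^2\,\e_{\nu_j}(\xi,y)\,\mu_{\nu_j}(y)^{-1}d\mu(y).$$
Summing with the help of \eqref{eq:doub} gives \eqref{eq:MZ}.

Let $V_j$ be the span of the functions $g_{j,\xi}=\mu_{\nu_j}(\xi)^{-1/2}\Lambda_{j,\xi}$, $\xi\in X_j$. By \eqref{eq:repr} and \eqref{eq:levels},
$$\Pi_{n_j-l_j}\subset V_j\subset\Pi_{n_j+l_j}\subset V_{j+1}.$$
The $g_{j,\xi}$ are localized at scale $\nu_j$, and \eqref{eq:MZ} bounds their Gram matrix from below. By Lemma \ref{lem:gram}, the orthogonal projection $P_j$ onto $V_j$ has a kernel bounded by $C\mu_{\nu_j}(x)^{-1}\e_{\nu_j}(x,y)$.

For $j\ge1$, the functions $(I-P_{j-1})g_{j,\zeta}$, $\zeta\in X_j\setminus X_{j-1}$, are therefore localized at scale $\nu_j$. To bound their Gram matrix from below, let $f=\sum t_\zeta g_{j,\zeta}$ and $g=f-P_{j-1}f$. Since $f$ vanishes on $X_{j-1}$,
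$$P_{j-1}f=-\sum_{\xi\in X_{j-1}}g(\xi)\Lambda_{j-1,\xi}.$$
By \eqref{eq:MZ}, $\|P_{j-1}f\|\le C\|g\|$ in $L^2(\mu)$. So $\sum t_\zeta^2\le C\|f\|^2\le C\|g\|^2$. A dimension count and Lemma \ref{lem:gram} give a localized orthonormal basis of $V_j\ominus V_{j-1}$.

List these bases level by level after the normalized constant function, and let $\xi_k$ be the index of $\phi_k$. If $\phi_k$ has level $j\ge1$, then $n_{j-1}<D(k)\le n_j$. Its degree is at most $n_j+l_j\le(1+5/q)D(k)$. It is orthogonal to polynomials of degree less than
$$n_{j-1}-l_{j-1}+1=n_j-4l_{j-1}\ge(1-4/q)D(k).$$
This proves (a), and (b) holds by construction. The kernel in (c) is that of $P_{j-1}$ plus a sum over part of level $j$, which is bounded by (b) and \eqref{eq:doub}.
\end{proof}

\section{Sobolev estimates on an interval and on a sphere}\label{s3}

Fix $0<\eta\le1/2$.

\subsection{Odd functions on an interval}
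On $[-1,1]$ let
$$\rho(s,y)=|\arccos s-\arccos y|,\qquad h_n(s)=n^{-1}\sqrt{1-s^2}+n^{-2}.$$
This metric is equivalent to that of $\triangle^1$ under the affine identification. The ball $B(s,1/n)$ is an interval of length $\sim h_n(s)$, and
\begin{equation}\label{eq:h}
\begin{gathered}
 h_n(y)\le(1+n\rho(s,y))h_n(s),\qquad |s-y|\le(1+n\rho(s,y))^2h_n(s),\\
 h_n/4\le h_{2n}\le h_n/2.
\end{gathered}
\end{equation}
The operators $\mathcal K_nf(s)=h_n(s)^{-1}\int\e_n(s,y)|f(y)|\,dy$ are uniformly bounded on $L^p$, $1\le p\le\infty$, by Schur's test.

\begin{lem}\label{lem:diff}
If $g$ is a polynomial of degree at most $Cn$ and $|g(s)|\le\e_n(s,y)$, then $|g^{(r)}(s)|\le Ch_n(s)^{-r}\e_n(s,y)$. The same holds with $\e_n(|s|,y)$ on both sides.
\end{lem}

\begin{proof}
The Bernstein--Markov inequality gives $|g^{(r+1)}|\le Ch_n^{-r-1}$. The Landau--Kolmogorov inequality on $B=B(s,1/n)$ then gives
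$$h_n(s)^r|g^{(r)}(s)|\le C\sup_B|g|^{1/(r+1)}.\qedhere$$
\end{proof}

Apply Proposition \ref{prop:loc} on $[0,1]$ with $d\mu=u^{1/2}du$, and put
$$a_k(s)=s\,\phi_k(s^2),\qquad s_k=\sqrt{\xi_k},\qquad \delta_k=h_k(s_k),\qquad k\ge1.$$
The $a_k$ form an orthonormal basis of the odd functions in $L^2[-1,1]$. Let $T_K$ be the orthogonal projection onto the span of $a_1,\ldots,a_K$. Here $D(k)=k-1$ and $\mu_n(s^2)\sim(|s|+1/n)^2h_n(s)$. So Proposition \ref{prop:loc} and Lemma \ref{lem:diff} give
\begin{equation}\label{eq:ak}
\begin{gathered}
 |a_k^{(r)}(s)|\le C\delta_k^{-r-1/2}\e_k(|s|,s_k),\\
 |\partial_s^rT_K(s,y)|\le Ch_K(s)^{-1}h_K(y)^{-r}\e_K(|s|,|y|).
\end{gathered}
\end{equation}

\begin{prop}\label{prop:int}
The operators $T_K$ are uniformly bounded on $W_p^r[-1,1]$ for each $r\ge0$ and $1\le p\le\infty$. For odd $f\in W_2^r[-1,1]$,
$$\|f\|_{r,2}^2\sim\sum_k\delta_k^{-2r}|\la f,a_k\ra|^2.$$
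\end{prop}

\begin{proof}
The case $r=0$ follows from \eqref{eq:ak} and Parseval's identity. Let $r\ge1$. Let $A_n$ be the $n$-th partial sum for the basis of Proposition \ref{prop:loc} with Lebesgue measure on $[-1,1]$. Its range lies in $\Pi_{2n}$, and it reproduces $\Pi_{r-1}$ if $n\ge2r$. We claim that then
\begin{equation}\label{eq:An}
 h_n^{-r}|f-A_nf|+|(A_nf)^{(r)}|\le C\mathcal K_n(f^{(r)}).
\end{equation}
Subtract from $f$ its Taylor polynomial of degree $r-1$ at $s$. By Lemma \ref{lem:diff}, both terms on the left, evaluated at $s$, are at most
$$
 Ch_n(s)^{-r-1}\int_{-1}^1\e_n(s,y)\,|y-s|^{r-1}\Big|\int_s^y|f^{(r)}(u)|\,du\Big|\,dy.
$$
Here $\rho(s,u)\le\rho(s,y)$, and $\int\e_n(s,y)|y-s|^{r-1}dy\le Ch_n(s)^r$ by \eqref{eq:h}. Changing the order of integration proves \eqref{eq:An}.

Let $f$ be odd and $K\ge8r$. Let $P$ be the odd part of $A_nf$, where $n=\lfloor K/4\rfloor$. Then $T_KP=P$, so $T_Kf=P+T_K(f-P)$. By \eqref{eq:ak} and \eqref{eq:An},
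$$\|(T_Kf)^{(r)}\|_p\le\|P^{(r)}\|_p+C\|h_K^{-r}(f-P)\|_p\le C\|f^{(r)}\|_p.$$
The operator $T_K$ annihilates even functions, and the finitely many $K<8r$ are harmless. This proves the first assertion.

For $k\ge8r$ the function $a_k$ is orthogonal to $A_{\lfloor k/4\rfloor}f$. So \eqref{eq:ak} and \eqref{eq:An} give
\begin{equation}\label{eq:coef}
 |\la f,a_k\ra|\le C\delta_k^{r-1/2}\int\e_k(|u|,s_k)|f^{(r)}(u)|\,du.
\end{equation}
Let $G_i=\{k:2^{-i}<\delta_k\le2^{1-i}\}$, $i\ge0$. By \eqref{eq:h} and the separation of the $s_k$, the indices $k\in G_i$ with $2^t\le k<2^{t+1}$ contribute at most
$$C\min\big\{2^ih_{2^t}(s),\ (2^ih_{2^t}(s))^{-1}\big\}$$
to $\sum_{k\in G_i}\e_k(|s|,s_k)$. Since $h_{2n}\le h_n/2$, the whole sum is bounded. Also $\int\e_k(|s|,s_k)\,ds\le C\delta_k$. By \eqref{eq:coef}, \eqref{eq:ak} and the Cauchy--Schwarz inequality, for every $r\ge0$,
$$
 \sum_{k\in G_i}|\la f,a_k\ra|^2\le C4^{-ir}\|f\|_{r,2}^2,\qquad
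 \Big\|\sum_{k\in G_i}t_ka_k\Big\|_{r,2}^2\le C4^{ir}\sum_{k\in G_i}t_k^2.
$$
Let $\ell_q^r$ be the space of sequences for which $(2^{ir}\|t\|_{\ell^2(G_i)})_i\in\ell^q$. We have shown that analysis maps $W_2^r$ to $\ell_\infty^r$ and synthesis maps $\ell_1^r$ to $W_2^r$, for every $r$. Real interpolation between the orders $0$ and $r+1$ replaces both sequence spaces by $\ell_2^r$ \cite[Theorem 5.6.1]{BL}. This is the second assertion.
\end{proof}

\subsection{Even functions on a sphere}
Apply Proposition \ref{prop:loc} to the image of the surface measure of $\Sp^m$ on $\triangle^m$, and put $b_l(\zeta)=\phi_l(\zeta_0^2,\ldots,\zeta_m^2)$. The $b_l$ form an orthonormal basis of the even functions in $L^2(\Sp^m)$. For $m=0$ the basis consists of one constant, and we set $D_0(1)=0$. Sobolev norms on $\Sp^m$ are defined by products of the rotation fields $\zeta_i\partial_j-\zeta_j\partial_i$.

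\begin{prop}\label{prop:sph}
The partial sums of $\{b_l\}$ are uniformly bounded on $W_p^r(\Sp^m)$ for each $r\ge0$ and $1\le p\le\infty$. For even $f\in W_2^r(\Sp^m)$,
$$\|f\|_{r,2}^2\sim\sum_l(1+D_m(l))^{2r}|\la f,b_l\ra|^2.$$
\end{prop}

\begin{proof}
The $l$-th partial sum $T$ is bounded on $L^p$ by Proposition \ref{prop:loc}(c). It depends only on the even part of $f$, so let $f$ be even. Let $n=D_m(l)$, which we may assume large. Let $A$ be a rotation invariant de la Vall\'ee Poussin operator with range in the spherical polynomials of degree at most $n/2$. It commutes with the rotation fields and is bounded on $L^p$. The Jackson and Bernstein inequalities \cite[Chapter 4]{DX} give
$$\|f-Af\|_p\le Cn^{-r}\|f\|_{r,p},\qquad \|Tg\|_{r,p}\le Cn^r\|g\|_p.$$
Since $Tf=Af+T(f-Af)$, the first assertion follows.

By Proposition \ref{prop:loc}(a), $b_l$ involves only spherical harmonics of degrees $j$ with $1+j\sim1+D_m(l)$. So each dyadic block of either system is orthogonal to all but boundedly many dyadic blocks of the other. This gives the second assertion.
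\end{proof}

\section{Splitting the simplex into products}\label{s4}

Let $I$ be a proper subset of $\{0,\ldots,d\}$ and let $J$ be its complement. Let $\Sp^J$ be the unit sphere of $\RR^J$, and put
$$\Omega_I=[-1,1]^I\times\Sp^J.$$
Let $\mathcal H_I\subset L^2(\Omega_I)$ consist of the functions $v(s,\zeta)$ that are odd in each $s_i$ and even in each $\zeta_i$. Let $\mathcal H=\bigoplus_I\mathcal H_I$. Sobolev norms on $\mathcal H$ are the sums of those on the $\Omega_I$.

\subsection{A flattened sphere}
Fix a smooth even function $g$ with $g=0$ on $[-2,2]$, $g'>0$ on $(2,\infty)$, and $g(t)=t^2$ for $t\ge3$. For large $R$ define
$$
 M=\Big\{z\in\RR^{d+1}:\sum_ig(z_i)=R^2\Big\},\qquad
 M_J=\Big\{w\in\RR^J:\sum_{i\in J}g(|w_i|+1)=R^2\Big\}.
$$
Both defining functions are smooth and nondecreasing along rays. Each has the form $|z|^2+O(1+|z|)$, with gradient $2z+O(1)$. Hence radial projection maps $M$ and $M_J$ diffeomorphically onto the spheres of radius $R$. It commutes with sign changes and alters lengths by factors $1+O(1/R)$.

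Identify $M^+=\{z\in M:z_i\ge0\text{ for all }i\}$ with $\triangle$ by $x_i=z_i^2/|z|^2$. Since $g(\sqrt t)$ is smooth, the implicit function theorem gives $z_i^2=\varrho(x)x_i$, with $\varrho$ smooth and positive on the closed simplex. The sets
$$O_I=\{z\in M^+: z_i<2\ (i\in I),\ z_i>0\ (i\in J)\}$$
form a relatively open cover of $\triangle$. Put $w=(z_i-1)_{i\in J}$. Because $g$ vanishes on $[-2,2]$, the map $z\mapsto(z_I,w)$ is an isometry of $O_I$ onto the product
$$[0,2)^I\times\{w\in M_J:w_i>-1\text{ for all }i\}.$$
Define $\Phi_I:O_I\to\Omega_I$ by
$$\Phi_I(z)=\big((\cos(\pi z_i/2))_{i\in I},\ w/|w|\big).$$
On $[0,2)$, the function $\cos(\pi z_i/2)$ is a smooth function of $z_i^2$ with nonzero derivative. Therefore $\Phi_I$, as a function of $x$, is a diffeomorphism up to the boundary onto a relatively open subset of $\Omega_I$.

\begin{prop}\label{prop:U}
There are $\beta_I\in C_c^\infty(O_I)$ such that
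$$Uv=\sum_I\beta_I\cdot(v_I\circ\Phi_I),\qquad v=(v_I)\in\mathcal H,$$
defines a unitary operator from $\mathcal H$ onto $L^2(\triangle)$. Both $U$ and $U^{-1}$ are bounded in every norm $W_p^r$.
\end{prop}

\begin{proof}
Let $\omega$ be smooth and positive on $(0,\infty)$, with $\omega(t)=t$ near $0$ and $\omega(t)=1$ for $t\ge1/2$. Let $d\varpi=\prod\omega(z_i)\,d\sigma$ on $M^+$, where $\sigma$ is surface measure. The product structure of each $O_I$ shows that $\varpi$ has a smooth positive density with respect to $dx$.

Choose a smooth $\chi$ with $\chi=1$ on $(-\infty,1/2]$, $\chi=0$ on $[3/2,\infty)$, and $\chi(t)^2+\chi(2-t)^2=1$. The reflection $r_i:z_i\mapsto2-z_i$ preserves $\varpi$ on $\{1/2<z_i<3/2\}$. For $1/2<z_i<1$, apply the rotation
$$
 \begin{pmatrix}f(z)\\ f(r_iz)\end{pmatrix}\longmapsto
 \begin{pmatrix}\chi(z_i)&\chi(2-z_i)\\-\chi(2-z_i)&\chi(z_i)\end{pmatrix}
 \begin{pmatrix}f(z)\\ f(r_iz)\end{pmatrix},
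$$
and leave the other values of $f$ unchanged. This defines commuting unitary operators $\mathcal U_i$ on $L^2(\varpi)$.

The cells $C_I=\{z\in M^+:z_i\le1\ (i\in I),\ z_i\ge1\ (i\in J)\}$ partition $M^+$ up to a null set. Let $f$ be supported in $C_I$. Extend it to $\tilde f$ on $O_I$ so that it is odd under $r_i$ for $i\in I$ and even under $r_i$ for $i\in J$, on the range $0<z_i<2$. Then
$$\mathcal U_0\cdots\mathcal U_df=\chi_I\tilde f,\qquad \chi_I=\prod_{i\in I}\chi(z_i)\prod_{i\in J}\chi(2-z_i)\in C_c^\infty(O_I).$$

The map $\Phi_I$ turns the $r_i$ into sign changes, and it maps $C_I$ onto a fundamental domain for the sign changes in $\Omega_I$. The image of $\varpi|_{C_I}$, extended by symmetry, has a smooth positive density on $\Omega_I$. Hence there is a smooth, positive, symmetric $\gamma_I$ such that $v\mapsto(\gamma_Iv)\circ\Phi_I$ is unitary from $\mathcal H_I$ onto $L^2(C_I,\varpi)$. So $U$ is unitary if
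$$\beta_I=(d\varpi/dx)^{1/2}\,\chi_I\cdot(\gamma_I\circ\Phi_I).$$

The $I$-th component of $U^{-1}f=U^*f$ is a signed average, over sign changes, of $(\beta_I'f)\circ\Phi_I^{-1}$ extended by zero. Here $\beta_I'\in C_c^\infty(O_I)$ is $\beta_I$ divided by the Jacobian of $\Phi_I$. Smooth compactly supported multipliers and diffeomorphisms are bounded on $W_p^r$, which completes the proof.
\end{proof}

\subsection{The splitting almost preserves the degree}
For $\lambda\ge0$, let $F_\lambda\subset\mathcal H$ be spanned by the following functions, for all $I$:
\begin{equation}\label{eq:F}
 \prod_{i\in I}s_i^{2k_i+1}\cdot P\big((\zeta_i^2)_{i\in J}\big),\qquad
 \deg P\le n,\quad \sum_{i\in I}\Big(\frac{\pi R}2k_i\Big)^2+n^2\le\lambda^2.
\end{equation}

We need one standard fact. On a closed Riemannian manifold, say that a function has \emph{frequency at most $\lambda$} if it is a sum of Laplace eigenfunctions with eigenvalues at most $\lambda^2$.

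\begin{lem}\label{lem:semi}
Let $X,Y$ be closed Riemannian manifolds. Let $\Phi$ be a diffeomorphism of an open set $O\subset X$ onto an open subset of $Y$, with $\|D\Phi\|\le\theta<\theta'$, and let $\beta\in C_c^\infty(O)$. If $v$ has frequency at most $\lambda$, then the part of $\beta\cdot(v\circ\Phi)$ of frequency greater than $\theta'\lambda$ has $L^2$ norm $O(\lambda^{-\infty})\|v\|_2$.
\end{lem}

\begin{proof}
Let $h=1/\lambda$. For $\varphi\in C_c^\infty(\RR)$, the operator $\varphi(-h^2\Delta)$ is a semiclassical pseudodifferential operator. In every chart its full symbol has an expansion with leading term $\varphi(|\xi|^2)$, and all later terms are supported where $|\xi|^2\in\operatorname{supp}\varphi'$; see \cite[Section 14.3]{Z} and \cite[Proposition 2.1]{BGT}.

Take $\delta>0$ with $\theta(1+2\delta)<\theta'$. Choose $\varphi_Y(|\xi|^2)$ equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge1+\delta$. Choose $\varphi_X(|\xi|^2)$ equal to $1$ for $|\xi|\le\theta(1+2\delta)$ and to $0$ for $|\xi|\ge\theta'$. Pulling back by $\Phi$ multiplies the length of a covector by at most $\theta$. In charts related by $\Phi$, the operator
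$$(I-\varphi_X(-h^2\Delta_X))\,\beta\,\Phi^*\,\varphi_Y(-h^2\Delta_Y)$$
is therefore a composition of operators whose symbols have disjoint supports. Its norm is $O(h^\infty)$.
\end{proof}

\begin{prop}\label{prop:deg}
Given $\tau>1$, one can fix $R$ so that, with distances in $L^2$,
\begin{align*}
 \dist(Uv,\Pi_{\tau\lambda})&=O(\lambda^{-\infty})\|v\|_2,\qquad v\in F_\lambda,\\
 \dist(U^{-1}f,F_{\tau\lambda})&=O(\lambda^{-\infty})\|f\|_2,\qquad f\in\Pi_\lambda.
\end{align*}
\end{prop}

\begin{proof}
Lift functions on $\triangle$ to even functions on $X=R\,\Sp^d$, and identify $X$ with $M$ by radial projection. Lift $v\in\mathcal H_I$ to the function $v((\cos(\pi z_i/2))_{i\in I},\zeta/R)$ on
$$Y_I=(\RR/4\mathbb Z)^I\times R\,\Sp^J.$$
The eigenfunctions on $Y_I$ with the symmetries of these lifts are products of the functions $\cos((2k_i+1)\pi z_i/2)$ and even spherical harmonics of degree $2n$. Such a product has frequency
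$$\frac2R\Big(\sum_{i\in I}\Big(\frac{\pi R}2k_i\Big)^2+n^2\Big)^{1/2}+O(1).$$
The lift of $F_\lambda$ is spanned by those products whose indices satisfy the inequality in \eqref{eq:F}. So both $F_\lambda$ and $\Pi_\lambda$ lift to spaces lying between the spaces of frequency at most $2\lambda/R\pm O(1)$ with the appropriate symmetries.

The map $\Phi_I$ lifts to the diffeomorphism $z\mapsto(z_I,Rw/|w|)$ from the open set
$$\{z\in M:|z_i|<2\ (i\in I),\ z_i>0\ (i\in J)\}$$
into $Y_I$. It alters lengths by factors $1+O(1/R)$. Fix $R$ so that these factors lie between $\tau^{-1/3}$ and $\tau^{1/3}$.

By the formulas in Proposition \ref{prop:U}, the lifts of $U$ and $U^{-1}$ are finite sums of operators as in Lemma \ref{lem:semi}, followed by isometries. Apply the lemma with $\theta'=\tau^{2/3}$. Spectral truncation preserves the symmetries, so for large $\lambda$ it produces an element of $\Pi_{\tau\lambda}$ or $F_{\tau\lambda}$, respectively.

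It remains to compare norms. The $L^2$ norm of a function is at most a constant times that of its lift. Conversely, on $\Pi_\lambda$ and $F_\lambda$ the norm of the lift is at most $C\lambda^C$ times the original norm, by Nikolskii's inequality. This factor is absorbed by $O(\lambda^{-\infty})$.
\end{proof}

\section{Construction of the basis and proof of the main results}\label{s5}

Fix $\tau>1$ with $\tau^{10}\le1+\eps$. Put $\eta=1-1/\tau$, and fix $R$ as in Proposition \ref{prop:deg}. Let
$$\lambda_j=\tau^{5j},\qquad t_j=\tau^{5j-2}.$$
We write $\proj_t$ for the orthogonal projection of $L^2(\triangle)$ onto $\Pi_t$.

\subsection{A basis of smooth functions}

\begin{prop}\label{prop:u}
There are an orthonormal basis $\{u_k\}$ of $L^2(\triangle)$ and integers $N_0\le N_1\le\cdots$ with the following properties.
\begin{enumerate}
\item[(a)] The partial sum operators of $\{u_k\}$ are uniformly bounded on each $W_p^r$. The finite sums $f\mapsto\sum_km_k\la f,u_k\ra u_k$ with $|m_k|\le1$ are uniformly bounded on each $W_2^r$.
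\item[(b)] For every $r$ there is $C_r$ such that $\|u_k\|_{r,\infty}\le C_r\lambda_j^{C_r}$ for $k\le N_j$.
\item[(c)] The orthogonal projection $P_j$ onto the span of $u_1,\ldots,u_{N_j}$ satisfies
$$\|(I-P_j)\proj_{t_j}\|+\|(I-\proj_{t_{j+1}})P_j\|=O(t_j^{-\infty}).$$
\end{enumerate}
\end{prop}

\begin{proof}
The products of the functions of Section \ref{s3},
$$v_{I,\mathbf k}=\prod_{i\in I}a_{k_i}(s_i)\cdot b_l(\zeta),\qquad \mathbf k=((k_i)_{i\in I},l),$$
form an orthonormal basis of $\mathcal H$. The $u_k$ will be the functions $Uv_{I,\mathbf k}$ in a suitable order. Attach to each index the vector
$$\alpha(I,\mathbf k)=\Big(\Big(\frac{\pi R}2(k_i-1)\Big)_{i\in I},\ D_{|J|-1}(l)\Big).$$
By Proposition \ref{prop:loc}(a), $v_{I,\mathbf k}$ belongs to $F_{\tau|\alpha|}$, and it is orthogonal to $F_\lambda$ whenever $\tau\lambda<|\alpha|$.

For each $I$, divide the space of vectors $\alpha$ into half-open cubes of side $(\tau-1)\lambda_j/\sqrt{d+1}$. Let $\mathcal A_j$ be the set of indices whose vector lies in a cube meeting the ball $|\alpha|\le\lambda_j$. Then
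$$\{|\alpha|\le\lambda_j\}\subset\mathcal A_j\subset\{|\alpha|\le\tau\lambda_j\}.$$
So the sets $\mathcal A_j$ increase, and
\begin{equation}\label{eq:sand}
 F_{\lambda_j/\tau}\subset\operatorname{span}\{v_{I,\mathbf k}:(I,\mathbf k)\in\mathcal A_j\}\subset F_{\tau^2\lambda_j}.
\end{equation}

A \emph{box} is a set of indices with $I$ fixed in which each coordinate of $\mathbf k$ runs over an interval of integers. Each coordinate of $\alpha$ is monotone in the corresponding index. Hence $\mathcal A_j$ is a disjoint union of a number of boxes that is bounded independently of $j$. The same holds for $\mathcal A_{j+1}\setminus\mathcal A_j$, by a common refinement of the two grids.

Enumerate $\mathcal A_0,\mathcal A_1\setminus\mathcal A_0,\ldots$ box by box, in lexicographic order within each box, and put $N_j=\#\mathcal A_j$. An initial lexicographic segment of a box is a disjoint union of at most $d+1$ boxes. So every initial segment of the whole enumeration is a disjoint union of boundedly many boxes.

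The orthogonal projection associated with a box is a product of operators, each acting on one factor of $\Omega_I$ as a difference of two partial sums. Such an operator commutes with derivatives in the other factors. By Propositions \ref{prop:int} and \ref{prop:sph} it is bounded in its own factor for every order up to $r$. By Fubini's theorem it is therefore uniformly bounded on $W_p^r(\Omega_I)$. With Proposition \ref{prop:U}, this proves the first part of (a).

The square of the norm of $W_2^r(\Omega_I)$ is equivalent to the sum of the squares of the Hilbert tensor product norms formed from Sobolev spaces on the factors with total order at most $r$. By Propositions \ref{prop:int} and \ref{prop:sph}, each of these is equivalent on $\mathcal H_I$ to a weighted $\ell^2$ norm of the coefficients. This proves the second part of (a).

Part (b) follows from \eqref{eq:sand}, the Markov and Nikolskii inequalities, and Proposition \ref{prop:U}. Part (c) follows from \eqref{eq:sand} and Proposition \ref{prop:deg}, since $\tau t_j=\lambda_j/\tau$ and $\tau^3\lambda_j=t_{j+1}$.
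\end{proof}

\subsection{Correction to polynomials}

\begin{prop}\label{prop:psi}
There is an orthonormal basis $\{\psi_k\}$ of $L^2(\triangle)$ that satisfies Theorem \ref{thm:main}(1) and, for every $r$,
$$\|\psi_k-u_k\|_{r,\infty}=O(k^{-\infty}).$$
\end{prop}

\begin{proof}
Put $H_j=\proj_{t_{j+1}}-\proj_{t_j}$ and $B_j=\proj_{t_j}+H_jP_jH_j$. By Proposition \ref{prop:u}(c) and its adjoint, $\|B_j-P_j\|=O(t_j^{-\infty})$. So the spectrum of the self-adjoint operator $B_j$ lies within $O(t_j^{-\infty})$ of $\{0,1\}$. Its spectral projection $\widetilde P_j$ for $(1/2,\infty)$ satisfies
\begin{equation}\label{eq:exact}
 \proj_{t_j}\le\widetilde P_j\le\proj_{t_{j+1}},\qquad \|\widetilde P_j-P_j\|=O(t_j^{-\infty}).
\end{equation}
In particular the $\widetilde P_j$ increase to the identity. Fix $j_0$ so that $\|\widetilde P_j-P_j\|<1/10$ for $j\ge j_0$. Then $\widetilde P_j$ has rank $N_j$ for these $j$.

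For $j\ge j_0$, consider the vectors $(\widetilde P_{j+1}-\widetilde P_j)u_k$ with $N_j<k\le N_{j+1}$. Their Gram matrix $G$ is invertible and equals $I+O(t_j^{-\infty})$ in operator norm. Applying $G^{-1/2}$ gives an orthonormal basis $\{\psi_k:N_j<k\le N_{j+1}\}$ of the range of $\widetilde P_{j+1}-\widetilde P_j$, with
$$\|\psi_k-u_k\|_2=O(t_j^{-\infty}).$$
By \eqref{eq:exact}, $\psi_k\in\Pi_{t_{j+2}}$ and $\psi_k\perp\Pi_{t_j}$. Comparing ranks in \eqref{eq:exact} gives $t_j<D(k)\le t_{j+2}$. Since $t_{j+2}/t_j=\tau^{10}\le1+\eps$, Theorem \ref{thm:main}(1) holds for these $k$.

For $k\le N_{j_0}$, take first the classical orthonormal polynomials in $\Pi_{t_{j_0}}$, ordered by degree. Then take any orthonormal basis of the range of $\widetilde P_{j_0}-\proj_{t_{j_0}}$. Property (1) holds for these functions for the same reason.

Finally, for $N_j<k\le N_{j+1}$, each $C^r$ norm of $\psi_k$ and of $u_k$ is bounded by a constant times a power of $t_j$, by the Markov and Nikolskii inequalities and Proposition \ref{prop:u}(b). The Gagliardo--Nirenberg inequality between $L^2$ and $C^{r+1}$ gives $\|\psi_k-u_k\|_{r,\infty}=O(t_j^{-\infty})$. Since $k\le Ct_j^d$, this is $O(k^{-\infty})$.
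\end{proof}

\subsection{Proofs of the main results}
The $C^r$ norms of $u_k$ and $\psi_k$ grow at most like powers of $k$. So Proposition \ref{prop:psi} gives, for every $r$,
\begin{equation}\label{eq:sum}
 \sum_k\big\|\la\cdot,\psi_k\ra\psi_k-\la\cdot,u_k\ra u_k\big\|_{L^1\to C^r}<\infty.
\end{equation}
Hence both assertions of Proposition \ref{prop:u}(a) hold for $\{\psi_k\}$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is in Proposition \ref{prop:psi}. It implies that $S_NP=P$ for $P\in\Pi_n$ when $n<(1-\eps)D(N)$. Thus $f-S_Nf=(I-S_N)(f-P)$, and (2) follows from the uniform boundedness of $S_N$ on $W_p^r$. Polynomials are dense in $W_p^r$ and in $C^r$, so $S_Nf\to f$ in these spaces. The coefficients are unique by orthonormality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orth}]
Let $f=\sum c_k\psi_k$ be a finite sum. Changes of sign of the coefficients are uniformly bounded on $W_2^r$, and they are involutions. So $\|\sum\pm c_k\psi_k\|_{r,2}\sim\|f\|_{r,2}$ for every choice of signs. Averaging the squares over all signs gives
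$$\|f\|_{r,2}^2\sim\sum c_k^2\|\psi_k\|_{r,2}^2.$$
This extends to all $f\in W_2^r$ because $S_Nf\to f$. The remaining statements follow from the definition of $\la\cdot,\cdot\ra_r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $g=f-S_Nf$, so that $S_Ng=0$. Theorem \ref{thm:main} with order zero and Jackson's inequality give
$$\|g\|_p\le CE_n(g)_{0,p}\le Cn^{-r}\|g\|_{r,p}.$$
The interpolation inequality for intermediate derivatives then gives $\|g\|_{r_0,p}\le Cn^{r_0-r}\|g\|_{r,p}$. Theorem \ref{thm:main} with order $r$ yields the first estimate.

For the second, fix a smooth function $\theta$ with integral $1$, supported in a ball inside $\triangle$. For a vector field $V$ put
$$\mathcal RV(x)=\int\theta(y)\int_0^1(x-y)\cdot V(y+t(x-y))\,dt\,dy.$$
Then $\mathcal R\nabla f=f-\int\theta f$, and $\mathcal R$ raises polynomial degree by at most one. By \cite[Section 3]{CMc}, $\mathcal R$ is bounded from $W_p^{r-1}$ to $W_p^r$ for $r\ge1$ and $1<p<\infty$.

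Let the components of $V$ be best approximations to the $\partial_if$ from $\Pi_{n-1}$ in $W_p^{r-1}$. Then $P=\int\theta f+\mathcal RV$ belongs to $\Pi_n$, and $f-P=\mathcal R(\nabla f-V)$. Hence
$$E_n(f)_{r,p}\le C\sum_{i=1}^dE_{n-1}(\partial_if)_{r-1,p}.$$
Iterating this inequality $r$ times completes the proof.
\end{proof}

\end{document}
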